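\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aux}{\textup{\textsf{Aux}}}
\newcommand{\Gen}{\textup{\textsf{Gen}}}
\newcommand{\AuxGen}{\textup{\textsf{AuxGen}}}
\newcommand{\MMIB}{\textup{\textsf{MMIB}}}
\newcommand{\HCF}{\textup{\textsf{HCF}}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator*{\lcm}{lcm}

\newtheorem{lemma}{Lemma}[section]
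\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{algorithm}[lemma]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The explicit form of Momose's isogeny theorem]{A short proof of the explicit form of Momose's isogeny theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banwait and Derickx that makes Momose's classification of prime degree isogenies over number fields algorithmic, with the same multiplicative bound. The signature of an isogeny is read off from the value of one function at a point of the kernel, and the special signatures are found by taking one valuation. Neither Raynaud's theorem on finite flat group schemes nor Waterhouse's classification of Frobenius polynomials is needed.
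\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, and let $E/k$ be an elliptic curve with a $k$-rational isogeny of prime degree $p$. The absolute Galois group $G_k$ acts on the kernel through the \emph{isogeny character} $\lambda : G_k \to \F_p^\times$. Mazur \cite{Maz78} used this character to determine the possible $p$ for $k = \Q$. For general $k$, Momose's theorem \cite[Theorem A]{Mom95} says that, once $p$ is large in terms of $k$, the character has one of the following three shapes. We write $\chi_p$ for the mod-$p$ cyclotomic character.

\begin{definition}\label{def:momose}
The character $\lambda$ is of
\begin{itemize}
\item \textbf{Momose Type 1} if $\lambda^{12}$ or $(\lambda/\chi_p)^{12}$ is everywhere unramified;
\item \textbf{Momose Type 2} if $\lambda^{12} = \chi_p^6$;
\item \textbf{Momose Type 3} if $k$ contains the Hilbert class field of an imaginary quadratic field $L$ in which $p$ splits as $\fp_L\overline{\fp}_L$, and at every prime $\fq \nmid \fp_L$ of $k$ the character $\lambda^{12}$ is unramified and satisfies
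\[ \lambda^{12}(\Frob_\fq) \equiv \alpha^{12} \pmod{\fp_L}, \qquad \text{where } \alpha\O_L = \Nm_{k/L}(\fq). \]
\end{itemize}
\end{definition}

David \cite{Dav11} made the bound on $p$ explicit for $k$ Galois over $\Q$ and $p$ unramified in $k$. Larson and Vaintrob \cite{LV14} deduced an effective version for all $k$ from a general theorem on abelian varieties. Banwait and Derickx \cite{BD22} filled gaps in Momose's treatment of non-Galois fields, allowed $p$ to ramify, and replaced the bound by an integer $\MMIB(k)$ which can be computed in practice. Their main result is the following.

\begin{theorem}[Banwait and Derickx, Theorems 1.4 and 3.25 in \cite{BD22}]\label{thm:brief}
For every number field $k$, the integer $\MMIB(k)$ of Algorithm~\ref{alg:main} is nonzero, and every $p$-isogeny character over $k$ with $p \nmid \MMIB(k)$ is of Momose Type $1$, $2$ or $3$.
\end{theorem}

The purpose of this paper is to give a simpler proof. The integer $\MMIB(k)$ is built from Momose's congruences, so we keep his plan of three stages, and simplify each of them.

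\begin{enumerate}
\item \emph{Inertia above $p$.} In \cite{Dav11, BD22} one passes to a field of good reduction, compares the fundamental characters of the two fields, applies Raynaud's theorem, and goes through the possible ramification degrees $1, 2, 3, 4, 6$. Raynaud's theorem is used even over $\Q$ in the exposition \cite{MJ22}. Here the exponent which describes inertia is $p-1$ times the valuation of $\Delta\cdot(x/y)^{12}$ at a point of the kernel, and its properties follow directly from this formula (Lemma~\ref{lem:local}).
\item \emph{The special signatures.} In \cite[Proposition 3.11]{BD22} these are found case by case, by factoring ideals in the Galois closure and following the orbits of the factors. Here all cases are instances of the one identity \eqref{eqn:slope}.
\item \emph{From the signature to the character.} Section 3.4 of \cite{BD22} has one argument for Type 2 and another, in three steps, for Type 3, both resting on Waterhouse's list of Frobenius polynomials. Here both Types come from comparing two homomorphisms on generators of the ideal group (Proposition~\ref{prop:lift}), and the list is replaced by an observation about units (Lemma~\ref{lem:units}).
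\end{enumerate}

The proof makes no distinction between ramified and unramified $p$, nor between Galois and non-Galois $k$. It uses no result of the papers on isogenies just cited; its inputs are the classical facts stated in Section~\ref{sec:prelim}.

The algorithm depends on a set of auxiliary primes, and our conditions on this set differ from those printed in \cite{BD22} in two ways. Where a completely split prime is required there, an unramified prime of degree one suffices here. Where a prime with nonprincipal norm to an imaginary quadratic field $L$ is required there, we ask also that it not divide the discriminant of $L$. The second change is a necessary correction: if the set contains no such prime, the algorithm returns $0$ (Remark~\ref{rem:necessary}). We therefore prove the theorem of \cite{BD22} for every choice for which it is true. The bounds in \cite{BD22} for primes of Momose Types 1 and 2 are separate results and are not considered.

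Several of the ideas below are due to others. Reading the action of inertia from valuations in a formal group goes back to Serre \cite[\S1]{Ser72}, and formal groups are used to compute signatures in \cite[Example 3.6]{BD22}. Testing a character on generators of the class group is Momose's idea. Auxiliary primes of degree one, and the comparison with a character in characteristic zero, both occur in \cite{LV14}. The identity \eqref{eqn:slope} is an analogue of the Shimura--Taniyama formula.

Section~\ref{sec:prelim} fixes notation and states the background. Section~\ref{sec:proof} carries out the three stages, and ends with the algorithm and the proof of Theorem~\ref{thm:brief}.

\section{Notation and Preliminaries}\label{sec:prelim}

Number fields are subfields of $\overline{\Q} \subset \mathbb{C}$, and a bar over a number or an ideal denotes complex conjugation. The following notation is used throughout.
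\begin{align*}
K &: \text{the Galois closure of $k$ over $\Q$}\\
\Sigma &: \Hom(k,K)\\
P &: \text{a generator of the kernel of the isogeny}\\
\mu &: \lambda^{12}\\
\fP &: \text{a fixed prime of $\overline{\Q}$ above $p$, with residue field $\overline{\F}_p$}\\
\fp,\ e_\fp &: \text{a prime of $k$ above $p$, and its ramification index}\\
\fq,\ \F_\fq,\ I_\fq &: \text{any prime of $k$, its residue field, and its inertia group}\\
N,\ h,\ \gamma &: \text{the norm of $\fq$, its order in $\Cl_k$, and a generator of $\fq^h$}\\
\Delta_L,\ \HCF(L) &: \text{the discriminant and Hilbert class field of $L$.}
\end{align*}
If $p \leq 3$ then $\mu = 1$ and $\lambda$ is of Momose Type 1, so we assume from now on that $p \geq 5$.

\subsection{Frobenius roots}
A \textbf{Frobenius root} over $\F_\fq$ is a root $\beta$ of the characteristic polynomial of Frobenius of an elliptic curve over $\F_\fq$. We recall from \cite[Chapter V]{Sil09} that $\beta\overline{\beta} = N$, and that $\Q(\beta)$ is $\Q$ or imaginary quadratic. If the curve is ordinary, the trace is prime to $N$. Then $\beta$ and $\overline{\beta}$ are coprime, so no positive power of $\beta$ is rational. If the curve is supersingular, Frobenius and its dual are purely inseparable of the same degree. They then differ by an automorphism, so $(\beta) = (\overline{\beta})$.

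We shall often use that a unit of $\Q$ or of an imaginary quadratic field has order dividing $4$ or $6$.

\begin{lemma}\label{lem:units}
Let $\alpha \neq 0$ be a rational or imaginary quadratic integer with $(\alpha) = (\overline{\alpha})$, and put $n = \alpha\overline{\alpha}$. Then $\alpha^{12} = \pm n^6$, and the sign is $+$ unless $2n$ is a square.
\end{lemma}

\begin{proof}
The unit $u = \alpha/\overline{\alpha} = \alpha^2/n$ satisfies $u^6 = 1$ unless $u = \pm i$. In that case $u^6 = -1$ and $(\alpha + \overline{\alpha})^2 = n(u + 2 + u^{-1}) = 2n$.
\end{proof}

\subsection{Reduction}
We need two facts about $E$ at an arbitrary prime $\fq$.
\begin{itemize}
\item[(R1)] If $j(E)$ is not integral at $\fq$, then $E/k_\fq$ is a Tate curve up to quadratic twist. Hence $\mu$ equals $1$ or $\chi_p^{12}$ on the decomposition group \cite[\S1.12]{Ser72}.
\item[(R2)] If $j(E)$ is integral at $\fq$, then $E$ has good reduction $\widetilde{E}$ over a finite extension of $k_\fq$, and the reduction map is injective on torsion of order prime to $N$. Under this map each element of $I_\fq$ acts as an automorphism of $\widetilde{E}$, and $\Frob_\fq$ acts as the Frobenius endomorphism of a model of $\widetilde{E}$ over $\F_\fq$ \cite[\S2, proofs of Theorems 2 and 3]{ST68}.
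\end{itemize}
Automorphisms of elliptic curves have order dividing $12$. So in case (R2), $\mu$ is unramified at $\fq$ unless $P$ reduces to the origin. It follows that $\mu$ is unramified at all $\fq \nmid p$. Being a square, it is also unramified at infinity.

\subsection{Class field theory}
Let $r_w$ be the local reciprocity map at a place $w$ of $k$, sending uniformisers to arithmetic Frobenius elements. Let $v_\fp$ be the valuation of $\overline{k_\fp}$ with $v_\fp(k_\fp^\times) = \Z$. Congruences in $\overline{k_\fp}$ are modulo the maximal ideal. For $s \in I_\fp$ and nonzero $z \in \overline{k_\fp}$, the residue of $s(z)/z$ depends on $z$ only through $v_\fp(z)$, because inertia acts trivially on the residue field.
\begin{itemize}
\item[(C1)] For $\alpha \in k^\times$ one has $\prod_w \mu(r_w(\alpha)) = 1$ \cite[Chapter VI, \S5]{Neu99}.
\item[(C2)] If $\alpha$ is a unit of $k_\fp$, if $s \in I_\fp$ represents $r_\fp(\alpha)$, and if $n = (|\F_\fp|-1)v_\fp(z)$ is an integer, then $s(z)/z \equiv \alpha^{-n}$ \cite[Proposition 3]{Ser72}.
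\item[(C3)] For an imaginary quadratic field $L \subseteq k$, one has $\HCF(L) \subseteq k$ if and only if every ideal of $k$ has principal norm to $L$. Indeed, the Artin map identifies the image of $\Cl_k$ in $\Cl_L$ with $\Gal(\HCF(L)/\HCF(L) \cap k)$.
\end{itemize}

\section{On the Classification of Isogeny Characters}\label{sec:proof}

\subsection{Momose's Lemma 1 from one function}

We begin with the action of inertia above $p$.

\begin{lemma}\label{lem:local}
For each $\fp \mid p$ there is a nonzero $z \in \overline{k_\fp}$ such that
\[ \mu(s) \equiv s(z)/z \qquad \text{for all } s \in I_\fp, \]
and such that $a_\fp := (p-1)v_\fp(z)$ is an integer in $[0, 12e_\fp]$ divisible by $4$ or by $6$. If $a_\fp = 0$ then $\mu = 1$ on $I_\fp$, and if $a_\fp = 12e_\fp$ then $\mu = \chi_p^{12}$ on $I_\fp$.
\end{lemma}

\begin{proof}
Write $v = v_\fp$. The elements $z = 1$ and $z = (\zeta_p - 1)^{12}$ give the characters $1$ and $\chi_p^{12}$ of $I_\fp$, with $a_\fp = 0$ and $a_\fp = 12e_\fp$. Since $v(z)$ determines the character, this proves the last assertion. By (R1) and (R2), it also leaves only the case in which $j(E)$ is integral and $P$ reduces to the origin.

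Take a model $y^2 = x^3 + bx + c$ over $k$, with discriminant $\Delta = -16(4b^3 + 27c^2)$. As $j(E) = -1728(4b)^3/\Delta$ is integral and $p \geq 5$, we have
\begin{equation}\label{eqn:disc}
v(\Delta) = \min\{3v(b),\, 2v(c)\}.
\end{equation}
If $u^{12} = \Delta$, the coordinates $(x/u^2, y/u^3)$ therefore give a model with good reduction. Its formal group has parameter $t = -ux/y$, and the function
\[ t^{12} = \Delta\cdot(x/y)^{12} \]
is defined over $k$. Put $z = t(P)^{12}$.

Multiplication by $n$ in the formal group is an integral power series $[n](T) = nT + \cdots$, and $v(t(P)) > 0$. Hence $t(nP)/t(P) \equiv n$ for $0 < n < p$, and
\[ s(z)/z = t(\lambda(s)P)^{12}/t(P)^{12} \equiv \mu(s). \]
Moreover the $t(nP)$ all have the same valuation, so
\[ a_\fp = 12\, v\Bigl(\prod_{n=1}^{p-1} t(nP)\Bigr) = (p-1)v(\Delta) + 12\, v\Bigl(\prod_{n=1}^{p-1} \frac{x(nP)}{y(nP)}\Bigr). \]
The $t(nP)$ are distinct zeros of the integral series $[p](T)/T = p + \cdots$, so the first product divides $p$. Thus $0 < a_\fp \leq 12e_\fp$. The second product is Galois invariant, so $a_\fp$ is an integer congruent to $(p-1)v(\Delta)$ modulo $12$. Since $p-1$ is even, \eqref{eqn:disc} shows that $a_\fp$ is divisible by $4$ or by $6$.
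\end{proof}

The following terminology is that of \cite{FS15, BD22}.

\begin{definition}\label{def:signature}
A \textbf{signature} is a formal sum $\eps = \sum_{\sigma \in \Sigma} a_\sigma\sigma$ with all $a_\sigma \in \{0,4,6,8,12\}$. For $\alpha \in k^\times$ put $\alpha^\eps = \prod_\sigma \sigma(\alpha)^{a_\sigma}$. The signature is
\begin{itemize}
\item of \textbf{Type 1} if the $a_\sigma$ are all $0$ or all $12$;
\item of \textbf{Type 2} if they are all $6$;
\item of \textbf{Type 3 with field $L$} if $L \subseteq k$ is imaginary quadratic and has an automorphism $\iota$ such that $a_\sigma = 12$ when $\sigma|_L = \iota$, and $a_\sigma = 0$ otherwise;
\item \textbf{generic} in all other cases.
\end{itemize}
\end{definition}

Reducing $\sigma \in \Sigma$ modulo $\fP$ gives a ring homomorphism $\widetilde{\sigma} : \O_k \to \overline{\F}_p$, and each homomorphism with kernel $\fp$ arises from exactly $e_\fp$ embeddings. By Lemma~\ref{lem:local}, $a_\fp$ is a sum of $e_\fp$ elements of $\{0,4,6,8,12\}$: take as many twelves as possible, then any remainder, then zeros. We may therefore choose a signature $\eps$ such that
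\begin{equation}\label{eqn:fibre}
\sum_{\widetilde{\sigma} = \tau} a_\sigma = a_{\ker\tau} \qquad \text{for every ring homomorphism } \tau : \O_k \to \overline{\F}_p.
\end{equation}
We call it a \textbf{signature of $\lambda$}. Let $S$ be the set of $\fp \mid p$ with $a_\fp > 0$. As $\mu$ is unramified outside $S$, setting $\mu(\fq) = \mu(\Frob_\fq)$ makes it a character of the group of fractional ideals prime to $S$.

\begin{proposition}\label{prop:reciprocity}
If $\eps$ is a signature of $\lambda$ and $\alpha \in k^\times$ is prime to $S$, then $\mu((\alpha)) \equiv \alpha^\eps \pmod{\fP}$.
\end{proposition}

\begin{proof}
For $\fp \in S$, Lemma~\ref{lem:local} and (C2) give, in $\F_\fp$,
\[ \mu(r_\fp(\alpha))^{-1} = \alpha^{a_\fp(|\F_\fp|-1)/(p-1)} = \Nm_{\F_\fp/\F_p}(\alpha)^{a_\fp}. \]
Hence, by (C1) and \eqref{eqn:fibre},
\[ \mu((\alpha)) = \prod_{\fp \in S} \Nm_{\F_\fp/\F_p}(\alpha)^{a_\fp} = \prod_{\ker\tau \in S} \tau(\alpha)^{a_{\ker\tau}} = \alpha^\eps \bmod \fP. \qedhere \]
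\end{proof}

\subsection{The divisibility criterion}

We recall the integers from which $\MMIB(k)$ is built. An $\lcm$ is zero if one of its arguments is zero.

\begin{definition}\label{def:ABC}
For a signature $\eps$, a prime $\fq$ and an algebraic integer $\beta$, put $\delta(\beta) = \Nm_{K(\beta)/\Q}(\gamma^\eps - \beta^{12h})$. Define
\begin{align*}
A &= \delta(1), \qquad B = \delta(N),\\
C_o &= \lcm\{\delta(\beta) : \beta \text{ an ordinary Frobenius root over } \F_\fq\},\\
C^\ast &= \lcm\{\delta(\beta) : \beta \text{ a Frobenius root over } \F_\fq,\ \delta(\beta) \neq 0\},\\
C_s &= \begin{cases}
\Nm_{K/\Q}(\gamma^{2\eps} - N^{12h}) & \text{if $N$ is an odd power of $2$,}\\
\Nm_{K/\Q}(\gamma^{\eps} - N^{6h}) & \text{otherwise,}
\end{cases}\\
ABC(\eps,\fq) &= \lcm(N, A, B, C_o, C_s),\\
ABC'(\eps,\fq) &= \begin{cases}
\lcm(N, A, B, C_o) & \text{if $\eps$ is of Type 2,}\\
\lcm(N, A, B, C^\ast) & \text{if $\eps$ is of Type 3.}
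\end{cases}
\end{align*}
\end{definition}

\begin{corollary}\label{cor:divisibility}
Let $\eps$ be a signature of $\lambda$. For each $\fq \nmid p$ there is a $\beta$, equal to $1$, to $N$ or to a Frobenius root over $\F_\fq$, such that
\[ \mu(\fq) \equiv \beta^{12} \pmod{\fP} \qquad\text{and}\qquad p \mid \delta(\beta). \]
Moreover $p$ divides $ABC(\eps,\fq)$ for every prime $\fq$.
\end{corollary}

\begin{proof}
The congruence comes from (R1) and (R2). Proposition~\ref{prop:reciprocity} then gives $\gamma^\eps \equiv \mu(\fq)^h \equiv \beta^{12h} \pmod{\fP}$, so $p \mid \delta(\beta)$. If $\beta$ is a supersingular root, then $p \mid C_s$ by Lemma~\ref{lem:units}; otherwise $p$ divides $A$, $B$ or $C_o$. Finally, if $\fq \mid p$ then $p \mid N$.
\end{proof}

\subsection{Momose's Lemma 2 from one valuation}

The criterion says nothing when $ABC(\eps,\fq)$ vanishes. For a suitable $\fq$, this happens only for the three special Types of signature.

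\begin{proposition}\label{prop:generic}
Let $\fq$ be unramified and of degree one over $\Q$. If $ABC(\eps,\fq) = 0$, then $\eps$ is of Type $1$, $2$ or $3$.
\end{proposition}

\begin{proof}
By assumption $\gamma^\eps = \pm\beta^{12h}$, where $\beta$ is $1$, $N$, $\sqrt{N}$ or an ordinary Frobenius root. Extend the $\fq$-adic valuation of $k$ to a valuation $v$ of $\overline{\Q}$; the hypothesis on $\fq$ gives $v(N) = 1$. The numbers $v(\sigma\gamma)$, for $\sigma \in \Sigma$, are nonnegative and have sum $v(N^h) = h$. The inclusion of $k$ already contributes $v(\gamma) = h$, so the others vanish. For $g \in \Gal(\overline{\Q}/\Q)$, applying $v \circ g^{-1}$ to $\gamma^\eps = \pm\beta^{12h}$ therefore gives
\begin{equation}\label{eqn:slope}
a_{g|_k} = 12\, v(g^{-1}\beta).
\end{equation}
For $\beta = 1$, $N$, $\sqrt{N}$ the right-hand side is the constant $0$, $12$, $6$ respectively.

Let $\beta$ be ordinary, and put $L = \Q(\beta)$. As $\beta$ and $\overline{\beta}$ are coprime with product $N$, we have $\{v(\beta), v(\overline{\beta})\} = \{0,1\}$. So $a_{g|_k}$ takes one of the values $0$, $12$ when $g|_L$ is trivial, and the other when it is not. Every $g \in G_k$ gives the same value as $g = 1$, and so is trivial on $L$. Thus $L \subseteq k$, and $\eps$ is of Type 3.
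\end{proof}

\subsection{From the signature to the character}

We treat Types 2 and 3 together. For $\eps$ of Type 3, take $L$ and $\iota$ as in Definition~\ref{def:signature}, and put $\eta = \iota \circ \Nm_{k/L}$ and $m = 12$. For $\eps$ of Type 2, put $L = \Q$, $\eta = \Nm_{k/\Q}$ and $m = 6$. In both cases $m$ kills the units of $L$, and
\[ \alpha^\eps = \eta(\alpha)^m \qquad \text{for all } \alpha \in k^\times. \]

\begin{lemma}\label{lem:vanishing}
Let $\eps$ be of Type $2$ or $3$, and let $\fq$ be any prime of $k$.
\begin{enumerate}
\item The integers $A$ and $B$ are nonzero.
\item If $\gamma^\eps = \beta^{12h}$ for an ordinary Frobenius root $\beta$, then $\eps$ is of Type $3$, $L = \Q(\beta)$, and $\eta(\fq) = (\beta)$.
\item If $\gamma^\eps = \pm N^{6h}$, then $\eta(\fq) = \overline{\eta(\fq)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\gamma^\eps$ of $L$ has absolute value $N^{6h}$, which gives (1). It generates $\eta(\fq)^{mh}$, which gives (3). In (2) it is an irrational element of both $L$ and $\Q(\beta)$. So these fields coincide, $m = 12$, and $\eta(\fq)^{12h} = (\beta)^{12h}$.
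\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that $\lambda$ has a signature $\eps$ which is of Type $2$, or of Type $3$ with $\HCF(L) \subseteq k$ and $p \nmid \Delta_L$. Let $\Gen$ be a set of primes of odd norm generating $\Cl_k$, and suppose that $p \nmid ABC'(\eps,\fq)$ for all $\fq \in \Gen$. Then $\lambda$ is of Momose Type $2$ or $3$ respectively.
\end{proposition}

\begin{proof}
For every fractional ideal $\fa$ of $k$, the ideal $\eta(\fa)$ has a generator $\alpha \in L$; in Type 3 this is (C3). The rule $\psi(\fa) = \alpha^m$ is independent of the generator and defines a homomorphism. We claim that
\begin{equation}\label{eqn:lift}
\mu(\fa) \equiv \psi(\fa) \pmod{\fP} \qquad \text{for all $\fa$ prime to $S$.}
\end{equation}
For principal ideals this is Proposition~\ref{prop:reciprocity}. The primes $\fq \in \Gen$ do not divide $p$, as $p \nmid N$, so it is enough to check the claim on them. Take $\beta$ as in Corollary~\ref{cor:divisibility}. It is a Frobenius root because $p \nmid AB$, and we show that $\psi(\fq) = \beta^{12}$.

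In Type 2, $\beta$ is supersingular because $p \nmid C_o$, so $\beta^{12} = N^6 = \psi(\fq)$ by Lemma~\ref{lem:units}. In Type 3, $\gamma^\eps = \beta^{12h}$ because $p \nmid C^\ast$. If $\beta$ is ordinary, it generates $\eta(\fq)$ by Lemma~\ref{lem:vanishing}(2). If it is supersingular, then $\beta^{12} = N^6$ as before. By Lemma~\ref{lem:vanishing}(3) we may then apply Lemma~\ref{lem:units} to a generator of $\eta(\fq)$, which gives $\psi(\fq) = N^6$ too. This proves \eqref{eqn:lift}.

It remains to compare \eqref{eqn:lift} with Definition~\ref{def:momose}. In Type 2 it says that $\mu$ and $\chi_p^6$ agree on $\Frob_\fq$ for all $\fq \nmid p$, so they are equal. In Type 3, put $\fp_L = \iota^{-1}(\fP \cap \O_L)$. The set $S$ is nonempty, since $\eps \neq 0$. By \eqref{eqn:fibre}, any $\tau : \O_k \to \overline{\F}_p$ with kernel in $S$ is the reduction of some $\sigma$ with $a_\sigma > 0$, and so restricts to $\iota \bmod \fP$ on $\O_L$. Hence all primes of $S$ lie above $\fp_L$, and \eqref{eqn:lift} is the required congruence at every $\fq \nmid \fp_L$. Finally $\tau^p$ has the same kernel as $\tau$, and therefore the same restriction to $\O_L$. So $\fp_L$ has residue field $\F_p$, and since $p \nmid \Delta_L$ the prime $p$ splits in $L$.
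\end{proof}

\subsection{The algorithm and the main theorem}

The following is \cite[Algorithm 3.26]{BD22}, with its terms grouped by signature and with the two changes to step (1) described in the Introduction.

\begin{algorithm}\label{alg:main}
The input is a number field $k$.
\begin{enumerate}
\item Choose a finite set $\Aux$ of primes of $k$ containing
\begin{enumerate}
\item a prime which is unramified and of degree one over $\Q$;
\item for each imaginary quadratic $L \subseteq k$ with $\HCF(L) \not\subseteq k$, a prime not dividing $\Delta_L$ whose norm to $L$ is nonprincipal.
\end{enumerate}
\item Choose a finite nonempty collection $\AuxGen$ of finite sets $\Gen$, each consisting of primes of odd norm and generating $\Cl_k$.
\item For $\eps$ generic, or of Type $3$ with $\HCF(L) \not\subseteq k$, put
\[ M(\eps) = \gcd_{\fq \in \Aux} ABC(\eps,\fq). \]
\item For $\eps$ of Type $2$ (where $\Delta_L = 1$), or of Type $3$ with $\HCF(L) \subseteq k$, put
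\[ M(\eps) = \lcm\Bigl(\Delta_L,\ \gcd_{\Gen \in \AuxGen}\ \lcm_{\fq \in \Gen} ABC'(\eps,\fq)\Bigr). \]
\item Return the least common multiple $\MMIB(k)$ of these integers $M(\eps)$.
\end{enumerate}
\end{algorithm}

The choices are possible by (C3), since every ideal class contains infinitely many primes of degree one. The proof below applies to all of them.

\begin{proof}[Proof of Theorem~\ref{thm:brief}]
We first show that each $M(\eps)$ is nonzero. In step (4) this follows from Lemma~\ref{lem:vanishing}(1) and (2), as $C^\ast \neq 0$ by definition. For generic $\eps$ it follows from Proposition~\ref{prop:generic}, applied to the prime in (1a). In the remaining case take $\fq$ as in (1b). Then $\eta(\fq)$ is a nonprincipal power of an unramified prime of $L$. Inert primes are principal, so that prime is split and $\eta(\fq) \neq \overline{\eta(\fq)}$. Hence $ABC(\eps,\fq) \neq 0$ by Lemma~\ref{lem:vanishing}.

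Now suppose that $p \nmid \MMIB(k)$, and let $\eps$ be a signature of $\lambda$. By Corollary~\ref{cor:divisibility}, $\eps$ is not one of the signatures of step (3). If it is one of those of step (4), then Proposition~\ref{prop:lift} applies for some $\Gen \in \AuxGen$, and $\lambda$ is of Momose Type 2 or 3. Otherwise $\eps$ is of Type 1. By \eqref{eqn:fibre}, either $a_\fp = 0$ for all $\fp \mid p$, or $a_\fp = 12e_\fp$ for all $\fp \mid p$. By Lemma~\ref{lem:local}, one of $\mu$ and $\mu/\chi_p^{12}$ is then unramified above $p$, and hence everywhere. So $\lambda$ is of Momose Type 1.
\end{proof}

\begin{remark}\label{rem:necessary}
Condition (1b) cannot be weakened. Suppose that it fails for $L$, let $\eps$ be of Type 3 with field $L$, and let $\fq \in \Aux$. If $\eta(\fq) = \overline{\eta(\fq)}$, then Lemma~\ref{lem:units} applied to $\eta(\gamma)$ gives $C_s = 0$. If not, then $\fq$ lies above a split prime of $L$, so by assumption $\eta(\fq) = (\alpha)$ is principal. Now $\alpha$ has norm $N$ and trace prime to $N$, and every such imaginary quadratic integer is an ordinary Frobenius root over $\F_\fq$ \cite[Theorem 4.1]{Wat69}. Since $\gamma^\eps = \alpha^{12h}$, we get $C_o = 0$. Thus $M(\eps) = 0$, and the algorithm returns $0$.

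For example, take $k = \Q(\sqrt{-15})$ and $\Aux = \{(3,\sqrt{-15}),\ (2 + \sqrt{-15})\}$. The first prime is nonprincipal and the second lies above the split prime $19$. This choice is allowed in \cite{BD22}, but violates (1b). The discrepancy comes from the proof of \cite[Lemma 3.21]{BD22}, where a Frobenius root is taken to lie in $L$; a supersingular one need not.
\end{remark}

\end{document}
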